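\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{rmk}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\newpar}{\vspace{0.15in}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\SL}{SL}

\title{A weighted Erd\H{o}s--Gallai theorem for regular matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a simple regular matroid of rank $r$ without coloops, and give its elements non-negative weights with total sum $W$. We show that $M$ has a circuit of weight at least $2W/r$, and we determine all cases of equality with positive weights. This was known for graphs (Bondy and Fan) and for equal weights (McGuinness). The result holds for all binary matroids with no Fano minor, and for no larger minor-closed class. The proof identifies the average weight lost in a contraction with the quadratic expression in the Miyaoka--Yau inequality for hyperplane arrangements.

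As an application, every such matroid has a fractional circuit double cover of size at most $r$.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $M$ be a matroid of rank $r$ on a finite set $E$. A \emph{weight} on $M$ is a function $w\colon E\to\R_{\geq 0}$. We write $w_e$ for its values and $w(S)=\sum_{e\in S}w_e$. In this paper we give the best possible lower bound, in terms of $w(E)$ and $r$, for the weight of the heaviest circuit of a regular matroid.\newpar

\noindent{\bf Long cycles and heavy cycles.}
Erd\H{o}s and Gallai \cite{EG} proved that a simple $2$-edge-connected graph with $n\geq 3$ vertices and $m$ edges has a cycle of length at least $2m/(n-1)$. Their theorem has been extended in two independent directions.
\begin{itemize}
\item Bondy and Fan conjectured \cite{BF1}, and then proved \cite{BF2}, that for every weight on such a graph there is a cycle of weight at least $2w(E)/(n-1)$. They also found the extremal weighted graphs.
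\item McGuinness \cite{McG} proved the unweighted bound $2|E|/r$ for simple binary matroids without coloops that have no minor isomorphic to the Fano plane $F_7$.
\end{itemize}
These results leave the following open.\newpar

\emph{Problem:} does the weighted bound hold for regular matroids? More generally, for which minor-closed classes of matroids does it hold?\newpar

We do not know of a place where this problem is posed explicitly, nor of an earlier solution. The usual device of replacing an element by many elements in series does not reduce it to the unweighted case, because it raises the rank.\newpar

\noindent{\bf The class $\mM$.}
Let $\mM$ be the class of matroids with no minor isomorphic to $U_{2,4}$ or $F_7$. By theorems of Tutte (see \cite{Ox}), the members of $\mM$ are binary, and $\mM$ contains all regular matroids.\newpar

\noindent{\bf Standard weighted graphs.}
Let $p\geq 2$ and take $a_1,\dots,a_p>0$ with sum $1$. Give the edge $ij$ of the complete graph $K_p$ the weight $a_i+a_j$. We call this weighted graph the \emph{core}. Now add $m\geq 0$ pairwise non-adjacent vertices, each joined to all vertices of the core. For each new vertex $v$, give the edges $vi$ weights $b^v_i>0$ such that
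\[
b^v_i+b^v_j=a_i+a_j\qquad\text{for all } i\neq j.
\]
Thus $b^v_i=a_i$ if $p\geq 3$, and $\sum_i b^v_i=1$ in all cases. We call the resulting weighted graph, and its weighted cycle matroid, \emph{standard}. Its rank and its total weight are both equal to $p-1+m$. Its edges have weight at most $1$ and its cycles have weight at most $2$.

\subsection{Main result: heavy circuits}

\begin{theorem}\label{thm:main}
Let $M\in\mM$ be a simple matroid of rank $r\geq 1$ without coloops, and let $w$ be a weight on $M$. Then $M$ has a circuit $C$ with
\begin{equation}\label{eq:main}
w(C)\geq\frac{2\,w(E)}{r}\,.
\end{equation}
\end{theorem}

\begin{rmk}
With unit weights, the right hand side of \eqref{eq:main} is $4$ for $U_{2,4}$ and $14/3$ for $F_7$, while the largest circuits have $3$ and $4$ elements. Hence \eqref{eq:main} holds for all simple coloop-free members of a minor-closed class if and only if the class is contained in $\mM$. This solves the above problem.
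\end{rmk}

\begin{theorem}\label{thm:equality}
In Theorem \ref{thm:main}, suppose that all weights are positive, and scale them so that the heaviest circuit has weight $2$. Then $w(E)=r$ if and only if every connected component of $M$ is either standard or a triangle of total weight $2$.
\end{theorem}

In particular, the inequality is strict for positive weights on non-graphic matroids. In Section \ref{sec:app} we deduce a version for circuits through a prescribed element, a local version, and the existence of small fractional circuit double covers.

\subsection{Sketch proof of Theorem \ref{thm:main}}

Call a weight \emph{admissible} if every element has weight at most $1$ and every circuit has weight at most $2$. Theorem \ref{thm:main} reduces easily to the statement that $w(E)\leq r$ for admissible weights, which we prove by induction.\newpar

\noindent{\bf Contraction.}
When an element $e$ is contracted, each triangle $T$ through $e$ becomes a pair of parallel elements. We replace this pair by a single element of weight $w(T)/2$. The absence of $F_7$-minors guarantees that the new weight is admissible. The total weight drops by
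\[
\lambda_e=w_e+\sum_{T\ni e}\Big(\frac{w(T)}{2}-w_e\Big),
\]
so the induction goes through if some element has $\lambda_e\leq w(E)/r$.\newpar

\noindent{\bf Stability.}
In a smallest counterexample, every non-empty set of rank less than $r$ has smaller weight per unit of rank than $E$. This is the stability condition of Geometric Invariant Theory.\newpar

\noindent{\bf The quadratic inequality.}
For stable weights we have $\sum_e w_e\lambda_e\leq w(E)^2/r$. So an element chosen at random, with probability proportional to its weight, has expected loss at most $w(E)/r$.

\subsection{Context: hyperplane arrangements}

A simple regular matroid of rank $r\geq 3$ is the matroid of a hyperplane arrangement in $\mathbb{CP}^{r-1}$. The expression
\[
2r\sum_e w_e\lambda_e-2\,w(E)^2
\]
is the Hirzebruch quadratic form of this arrangement. Its non-positivity on stable weights is the Miyaoka--Yau inequality of de Borbon and Panov \cite{dBP1}. The weights $w(T)/2$ are their induced weights on a restricted arrangement.

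We need the inequality for some matroids that are not representable over $\mathbb{C}$, and we need its equality case in the presence of parallel elements, so we include a proof. That proof is not new. It is the elementary argument of \cite{dBP2}, which rests on the radial isotropic position of Barthe \cite{Ba} and Forster \cite{Fo}. Kroeker and Lund \cite{KL} combined the unweighted inequality with successive contractions to bound the size of complex-representable matroids with no long line minor. What we add is the compatibility of the induced weights with circuits, and its consequences.

\subsection{Outline}

Section \ref{sec:matroids} collects what we need on the class $\mM$.\newpar

\noindent In Section \ref{sec:form}, we study induced weights and the quadratic inequality.\newpar

\noindent In Section \ref{sec:proof}, we prove Theorem \ref{thm:main} and give applications.\newpar

\noindent In Section \ref{sec:equality}, we prove Theorem \ref{thm:equality}.

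\section{Binary matroids with no Fano minor}\label{sec:matroids}

In Section \ref{sec:circuits}, we prove two lemmas on circuits. In Section \ref{sec:models}, we attach a real vector configuration to every member of $\mM$.

\subsection{Circuits and contractions}\label{sec:circuits}

Our terminology follows \cite{Ox}. We regard a simple matroid $M\in\mM$ as a set $E$ of non-zero vectors in a vector space over $\F_2$. A \emph{triangle} is a circuit $\{e,f,e+f\}$. Two distinct elements are \emph{collinear} if they lie in a triangle, which is then unique.

For $e\in E$, let $M^e$ be the simplification of $M/e$. Its elements are the parallel classes of $M/e$. Such a class is either a \emph{single} $\{f\}$, with $e+f\notin E$, or a \emph{double} $\{f,e+f\}$.

Let $\Gamma$ be a circuit of $M^e$, and let $C\subset E$ consist of one representative of each class in $\Gamma$. Then $C$ is a circuit of $M/e$, so its elements add up to $0$ or to $e$. In the first case $C$ is a circuit of $M$, and in the second case $C\cup\{e\}$ is. We call this circuit a \emph{lift} of $\Gamma$. Changing the representative of one double exchanges the two cases.

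\begin{lemma}\label{lem:doubles}
A circuit of $M^e$ contains at most two doubles.
\end{lemma}

\begin{proof}
Suppose that $f_1,\dots,f_k$ represent a circuit of $M^e$ whose first three classes are doubles. Replacing $f_1$ with $e+f_1$ if necessary, we can assume that $f_1+\dots+f_k=0$. Modulo the span of $f_4,\dots,f_k$, the vectors $e,f_1,f_2$ are independent and $f_3=f_1+f_2$. Hence, after contracting $f_4,\dots,f_k$, the seven elements $e$, $f_i$, $e+f_i$ with $1\leq i\leq 3$ form a copy of $F_7$. This is a contradiction.
\end{proof}

The next lemma is standard.

\begin{lemma}\label{lem:theta}
Let $M$ be a connected binary matroid with a weight $w$. Let $C$ be a circuit and let $g\notin C$. Then there are circuits $C_1,C_2$ containing $g$ such that
\[
w(C_1)+w(C_2)\geq w(C)+2w_g\,.
\]
\end{lemma}

\begin{proof}
Among the circuits that contain $g$ and meet $C$, choose $C_1$ with $P=C_1\setminus C$ minimal. The symmetric difference $C_1\triangle C$ is a disjoint union of circuits. Let $C_2$ be the one containing $g$. Since $P$ is independent, $C_2$ meets $C$, so $C_2\supset P$ by minimality. The remaining circuits of the union lie in the independent set $C\setminus C_1$, so there are none. Thus $C_2=C_1\triangle C$ and $w(C_1)+w(C_2)=w(C)+2w(P)$.
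\end{proof}

\subsection{Real models}\label{sec:models}

We use the following consequence of Seymour's splitter theorem. It is not needed when $M$ is regular.

\begin{theorem}[{\cite{Se}, see also \cite[\S 12.2]{Ox}}]\label{thm:seymour}
A $3$-connected binary matroid with no $F_7$-minor is either regular or isomorphic to $F_7^*$.
\end{theorem}

\begin{lemma}\label{lem:model}
For every $M\in\mM$ there is a matroid $M'$ on the same ground set, representable over $\R$ and of the same rank, such that
\[
\rk_{M'}(S)\geq\rk_M(S)\quad\text{for all } S\subset E,
\]
with equality if $|S|\leq 3$.
\end{lemma}

\begin{proof}
We argue by induction on $|E|$. If $M$ is regular, take $M'=M$. The matroid $F_7^*$ has rank $4$ and no circuit with fewer than $4$ elements, so for $M=F_7^*$ we can take $M'=U_{4,7}$.

Otherwise, by Theorem \ref{thm:seymour}, $M$ is not $3$-connected. It is therefore a direct sum or a $2$-sum of matroids $M_1,M_2$ isomorphic to proper minors of $M$, see \cite[\S 8.3]{Ox}. The case of a direct sum is clear, so consider a $2$-sum with basepoint $z$. The element $z$ is neither a loop nor a coloop of $M_i$. The same holds in $M_i'$, because bases of $M_i$ are bases of $M_i'$. Let $M'$ be the $2$-sum of $M_1'$ and $M_2'$. It is representable over $\R$ and has the same rank as $M$.

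In a $2$-sum, the rank of $S_1\cup S_2$, with $S_i$ in the $i$-th part, is
\[
\min\big\{\rk S_1+\rk S_2\,,\ \rk(S_1\cup\{z\})+\rk(S_2\cup\{z\})-1\big\}.
\]
This gives $\rk_{M'}\geq\rk_M$. It remains to check that a circuit $C$ of $M$ with $|C|\leq 3$ is dependent in $M'$. Either $C$ is a circuit of some $M_i$, or $C=(C_1\cup C_2)\setminus\{z\}$ for circuits $C_i\ni z$ of $M_i$ with $2\leq|C_i|\leq 3$. These small circuits of $M_i$ are circuits of $M_i'$, so $C$ is a circuit of $M'$.
\end{proof}

\section{Induced weights and the quadratic inequality}\label{sec:form}

In Section \ref{sec:induced}, we show that admissible weights induce admissible weights. In Section \ref{sec:stable}, we show that a stable weight has a contraction with small loss.

\subsection{Induced weights}\label{sec:induced}

Let $M\in\mM$ be simple and let $w$ be a weight on $M$. Recall that $w$ is admissible if $w_e\leq 1$ for all elements $e$ and $w(C)\leq 2$ for all circuits $C$. The restriction of an admissible weight to a subset of $E$ is admissible.

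\begin{definition}
The \emph{induced weight} $w^e$ on $M^e$ takes the value $w_f$ on a single $\{f\}$, and the value $(w_e+w_f+w_{e+f})/2$ on a double $\{f,e+f\}$. The \emph{loss} $\lambda_e$ is $w(E)$ minus the total weight of $w^e$. That is,
\begin{equation}\label{eq:loss}
\lambda_e=w_e+\sum_{T\ni e}\Big(\frac{w(T)}{2}-w_e\Big),
\end{equation}
where the sum is over the triangles containing $e$.
\end{definition}

\begin{proposition}\label{prop:induced}
If $w$ is admissible, then $w^e$ is admissible for every $e\in E$.
\end{proposition}

\begin{proof}
The values of $w^e$ are at most $1$, because triangles have weight at most $2$. Let $\Gamma$ be a circuit of $M^e$ and let $x$ be the total weight of its singles. By Lemma \ref{lem:doubles} there are three cases.
\begin{itemize}
\item $\Gamma$ has no double. Then $w^e(\Gamma)=x$ is at most the weight of the lift of $\Gamma$.
\item $\Gamma$ has one double $A$. It has two lifts, exactly one of which contains $e$. Their average weight is
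\[
x+\frac{w(A)+w_e}{2}=w^e(\Gamma).
\]
\item $\Gamma$ has two doubles $A$ and $B$. Two of its four lifts contain $e$, and each element of $A\cup B$ lies in exactly one of these two. Their average weight is
\[
x+\frac{w(A)+w(B)}{2}+w_e=w^e(\Gamma).
\]
\end{itemize}
Lifts are circuits of $M$, so $w^e(\Gamma)\leq 2$ in all cases.
\end{proof}

\subsection{Stable weights}\label{sec:stable}

\begin{definition}
A weight $w$ on a loopless matroid of rank $r\geq 1$ is \emph{stable} if all $w_e$ are positive and
\[
w(S)<\frac{\rk S}{r}\cdot w(E)
\]
for every non-empty $S\subset E$ with $\rk S<r$.
\end{definition}

Parallel elements are allowed in the next lemma. For a unit vector $u_e$, we write $P_e$ for the orthogonal projection onto $\R u_e$.

\begin{lemma}\label{lem:balanced}
Let $w$ be a stable weight on a loopless matroid $M\in\mM$ of rank $r$. Then there are unit vectors $u_e\in\R^r$, for $e\in E$, with the following properties.
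\begin{enumerate}[label=\textup{(\roman*)}]
\item A set of at most three elements is independent in $M$ if and only if the corresponding vectors are linearly independent.
\item $\displaystyle\sum_{e,f\in E}w_ew_f\langle u_e,u_f\rangle^2=w(E)^2/r$.
\item $E$ cannot be divided into two non-empty parts whose vectors are mutually orthogonal.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v_e\in\R^r$ represent the matroid $M'$ of Lemma \ref{lem:model}. Since $\rk_{M'}\geq\rk_M$, stability gives
\begin{equation}\label{eq:stablevec}
w(\{e : v_e\in U\})<\frac{\dim U}{r}\cdot w(E)
\end{equation}
for every non-zero proper subspace $U\subset\R^r$. Consider the function
\[
\Phi(g)=\sum_e w_e\log|gv_e|,\qquad g\in\SL(r,\R).
\]

We claim that $\Phi$ attains a minimum. It suffices to show that $\Phi$ is unbounded above on every sequence that leaves all compact sets. Along such a sequence, let $t_1\geq\dots\geq t_r$ be the logarithms of the singular values of $g$. Then $\sum t_i=0$ and $t_1-t_r\to\infty$. After passing to a subsequence, corresponding orthonormal eigenbases of $g^{T}g$ converge to a basis $y_1,\dots,y_r$. Let $i(e)$ be the least $i$ with $\langle v_e,y_i\rangle\neq 0$. Then $\log|gv_e|\geq t_{i(e)}-O(1)$, and summation by parts gives
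\[
\sum_e w_e\,t_{i(e)}=\sum_{j=1}^{r-1}(t_j-t_{j+1})\Big(w(\{e : i(e)\leq j\})-\frac{j}{r}\,w(E)\Big).
\]
The vectors $v_e$ with $i(e)>j$ lie in a subspace of dimension $r-j$. By \eqref{eq:stablevec}, the second factor of each term is a positive constant. Hence $\Phi\to\infty$ along the subsequence, proving the claim.

Let $g$ be a minimum and set $u_e=gv_e/|gv_e|$. Item (i) follows from Lemma \ref{lem:model}. Differentiating $\Phi(\exp(tB)g)$ at $t=0$, we get $\sum_e w_e\tr(BP_e)=0$ for every traceless symmetric matrix $B$. Therefore
\[
\sum_e w_eP_e=\frac{w(E)}{r}\cdot\mathrm{Id}.
\]
Taking the trace of the square gives (ii). If (iii) failed, the two parts would span complementary subspaces. Adding \eqref{eq:stablevec} for these would give $w(E)<w(E)$.
\end{proof}

\begin{lemma}\label{lem:triangle}
In the setting of Lemma \ref{lem:balanced}, every triangle $T$ satisfies
\begin{equation}\label{eq:triangle}
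\frac{w(T)^2}{2}-\sum_{e\in T}w_e^2\ \leq\sum_{\substack{e,f\in T\\ e\neq f}}w_ew_f\langle u_e,u_f\rangle^2,
\end{equation}
where the last sum is over ordered pairs. If equality holds, then no two of the three vectors are orthogonal.
\end{lemma}

\begin{proof}
The symmetric operator $A=\sum_{e\in T}w_eP_e$ acts on the plane spanned by the three vectors, and it has trace $w(T)$. Thus $\tr(A^2)\geq w(T)^2/2$, which is \eqref{eq:triangle}. In the case of equality, $A$ is a scalar on this plane. Write $T=\{e,f,g\}$ and suppose that $u_e\perp u_f$. Then $w_gP_g=A-w_eP_e-w_fP_f$ is diagonal in the basis $u_e,u_f$. So $u_g$ is parallel to $u_e$ or $u_f$, contradicting Lemma \ref{lem:balanced} (i).
\end{proof}

For regular matroids, the next result is a special case of the main theorem of \cite{dBP1}.

\begin{proposition}\label{prop:MY}
Let $w$ be a stable weight on a simple matroid $M\in\mM$ of rank $r$. Then
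\[
\sum_{e\in E}w_e\lambda_e\leq\frac{w(E)^2}{r}\,.
\]
In particular, some element has $\lambda_e\leq w(E)/r$.
\end{proposition}

\begin{proof}
By \eqref{eq:loss},
\[
\sum_e w_e\lambda_e=\sum_e w_e^2+\sum_T\Big(\frac{w(T)^2}{2}-\sum_{e\in T}w_e^2\Big).
\]
Two elements lie in at most one triangle. By Lemma \ref{lem:triangle}, the right hand side is therefore at most the sum in Lemma \ref{lem:balanced} (ii).
\end{proof}

\section{Heavy circuits}\label{sec:proof}

In Section \ref{sec:pfmain}, we bound the total mass of an admissible weight and deduce Theorem \ref{thm:main}. Section \ref{sec:app} contains the applications.

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:pfmain}

\begin{theorem}\label{thm:admissible}
If $w$ is an admissible weight on a simple matroid $M\in\mM$ of rank $r$, then $w(E)\leq r$.
\end{theorem}

\begin{proof}
We use induction on $|E|$. The statement is clear for $r\leq 1$. Let $r\geq 2$ and suppose that $w(E)>r$. By induction, $w(S)\leq\rk S$ for every proper subset $S\subset E$. It follows that no element has weight zero, and that $w$ is stable.

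By Proposition \ref{prop:MY}, there is an element $e$ with $\lambda_e\leq w(E)/r$. By Proposition \ref{prop:induced}, the induction hypothesis applies to $(M^e,w^e)$. Hence
\[
\frac{r-1}{r}\cdot w(E)\leq w(E)-\lambda_e\leq r-1,
\]
which contradicts $w(E)>r$.
\end{proof}

\begin{lemma}\label{lem:move}
Let $M\in\mM$ be simple and connected, of rank at least $2$. Suppose that all circuits have weight at most $2$, and that $w_g=1+x$ with $x>0$ for some element $g$. Take any $f\neq g$. Let $w'$ be obtained from $w$ by lowering $w_g$ to $1$ and raising $w_f$ by $x$. Then $w'$ is admissible.
\end{lemma}

\begin{proof}
Every element other than $g$ lies in a circuit with $g$, so its weight is at most $1-x$. Hence $w'\leq 1$. The weight of a circuit containing $g$ does not increase. If a circuit $C$ avoids $g$, then Lemma \ref{lem:theta} gives $w(C)\leq 4-2w_g=2-2x$, so $w'(C)\leq 2$.
\end{proof}

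\begin{proof}[Proof of Theorem \ref{thm:main}]
Every element lies in a circuit. So, unless $w=0$, we can scale $w$ so that the heaviest circuit has weight $2$. We must show that $w(E)\leq r$. Each connected component of $M$ has rank at least $2$. Applying Lemma \ref{lem:move} to those components that contain an element of weight greater than $1$, we obtain an admissible weight with the same total. Now use Theorem \ref{thm:admissible}.
\end{proof}

\subsection{Applications}\label{sec:app}

\begin{corollary}
Let $M\in\mM$ be simple and connected, of rank $r\geq 2$, with a weight $w$. Then every element $g$ lies in a circuit $C$ with
\[
w(C\setminus\{g\})\geq\frac{w(E\setminus\{g\})}{r-1}\,.
\]
\end{corollary}

\begin{proof}
We can assume that $w$ does not vanish identically on $E\setminus\{g\}$. Scale it so that the maximum of $w(C\setminus\{g\})$, over the circuits through $g$, is $1$. Then redefine $w_g=1$. Since $M$ is connected, all elements have weight at most $1$. Circuits through $g$ have weight at most $2$, and by Lemma \ref{lem:theta} so do the others. Theorem \ref{thm:admissible} gives $w(E\setminus\{g\})\leq r-1$.
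\end{proof}

This bound is attained by the standard graphs with $p=2$ and $m\geq 1$, taking $g$ to be the core edge. For graphs, the next inequality is due to Zhao and Zhang \cite{ZZ} in the unweighted case and to Li and Ning \cite{LN} in general.

\begin{corollary}
Let $M$ be as in Theorem \ref{thm:main}, with positive weights. Let $c_e$ be the largest weight of a circuit containing $e$. Then
\[
\sum_{e\in E}\frac{w_e}{c_e}\leq\frac r2\,.
\]
\end{corollary}

\begin{proof}
If $e\in C$, then $c_e\geq w(C)$. So every circuit has weight at most $1$ with respect to $e\mapsto w_e/c_e$. Apply Theorem \ref{thm:main} to this weight.
\end{proof}

Bondy's small cycle double cover conjecture \cite{Bo} asks for at most $n-1$ cycles that cover every edge of a simple $2$-edge-connected graph on $n$ vertices exactly twice. We do not address the conjecture itself, but its linear relaxation holds throughout $\mM$.

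\begin{corollary}
Let $M$ be as in Theorem \ref{thm:main}. Then there are real numbers $x_C\geq 0$, indexed by the circuits of $M$, such that
\[
\sum_{C\ni e}x_C=2\quad\text{for all } e\in E,\qquad\text{and}\qquad\sum_C x_C\leq r.
\]
\end{corollary}

\begin{proof}
By linear programming duality, it suffices to prove the following. If $w\colon E\to\R$ has arbitrary signs and $w(C)\leq 2$ for all circuits, then $w(E)\leq r$.

We use induction on $|E|$, the empty matroid being trivial. Suppose that some series class has negative total weight. Deleting it increases $w(E)$ and does not increase the rank. It creates no coloops, because dually it is the contraction of a whole parallel class. So induction applies.

Otherwise, spread the weight of each series class evenly over its elements. The new weights are non-negative. Every circuit is a union of series classes, so its weight is unchanged, and Theorem \ref{thm:main} applies.
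\end{proof}

\section{The equality case}\label{sec:equality}

Let $M\in\mM$ be simple. We call $(M,w)$ \emph{extremal} if $w$ is positive and admissible and $w(E)=r$. A subset $F\subset E$ is \emph{tight} if $w(F)=\rk F$. Applying Theorem \ref{thm:admissible} to restrictions of $M$ and to $M^e$, we see that in an extremal pair every tight set is a flat, and
\begin{equation}\label{eq:lossgeq}
\lambda_e\geq 1\quad\text{for all } e\in E.
\end{equation}

In Section \ref{sec:aux}, we prove two auxiliary lemmas. In Section \ref{sec:pfeq}, we classify the extremal pairs.

\subsection{Auxiliary results}\label{sec:aux}

\begin{lemma}\label{lem:standard}
A standard weighted graph has the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every edge $g$ has $\lambda_g=1$.
\item The ends of every edge $g$ are joined by a path of weight $2-w_g$.
\item Every non-empty tight set contains the core.
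\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $g=ij$ be an edge of the core. In \eqref{eq:loss}, the triangle $ijk$ contributes $a_k$ and the triangle $ijv$ contributes $0$. If instead $g=vi$, then the triangle $vik$ contributes $b^v_k$. In both cases the total is $1$.

(ii) If $p=2$ and $g$ is the core edge, take $g$ itself. Otherwise, $g$ lies on a cycle through all vertices of the core and at most one new vertex. Such a cycle has weight $2$.

(iii) The connected components of a tight subgraph are tight. Consider one with at least one edge. Let $U$ be its set of core vertices and $V$ its set of new vertices. Its rank is $|U|-1+|V|$, and its weight is at most
\[
(|U|-1)\sum_{i\in U}a_i+\sum_{v\in V}\sum_{i\in U}b^v_i\,.
\]
So $U$ contains every vertex of the core. Since tight sets are flats, the statement follows.
\end{proof}

The hypothesis of the next lemma is the defining property of the cotriangular spaces studied by Shult and Hall \cite{Ha}.

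\begin{lemma}\label{lem:clique}
Let $M\in\mM$ be simple, with at least two elements and with connected collinearity graph. Suppose that an element outside a triangle is always collinear with $0$ or $2$ of its elements. Then $M$ is the cycle matroid of a complete graph.
\end{lemma}

\begin{proof}
Choose a largest subset of $E$ of the form
\[
K=\{x_i+x_j : 0\leq i<j\leq q\},
\]
where $x_0=0$ and $x_1,\dots,x_q$ are independent. We identify $K$ with the edge set of $K_{q+1}$. Since $M$ has a triangle, $q\geq 2$.

First, $K$ is a flat. Indeed, a non-zero vector in the span of $K$ but not in $K$ has the form $\sum_{i\in I}x_i$, with $I\subset\{0,\dots,q\}$ of even size at least $4$. Choose three vertices in $I$ and contract a spanning tree on the remaining vertices. The set $K$ then yields a copy of $M(K_4)$, and our vector completes it to $F_7$. So this vector is not in $E$.

Suppose that $K\neq E$. By connectedness, some $h\notin K$ is collinear with an element of $K$. The edges collinear with $h$ meet every triangle of $K$ in an even number of elements, so they form a non-empty cut. If both sides of the cut had at least two vertices, it would contain a $4$-cycle. Since $h$ is not in the span of $K$, this would give a circuit of $M^h$ with four doubles, contradicting Lemma \ref{lem:doubles}.

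So the cut consists of the edges at one vertex $i$. Replacing each $x_j$ with $x_j+x_i$ and relabelling, we can take $i=0$. Then $h+x_j\in E$ for all $j$, and $x_{q+1}=h$ enlarges $K$. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:equality}}\label{sec:pfeq}

\begin{proposition}\label{prop:extremal}
Every extremal pair is a direct sum of standard ones.
\end{proposition}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. Let $F$ be maximal among the tight sets different from $E$; it may be empty. By induction, $M|F$ is a direct sum of standard pairs.

Put $S=E\setminus F$ and $s=r-\rk F\geq 1$, so that $w(S)=s$. By Theorem \ref{thm:admissible} and the maximality of $F$, every non-empty proper subset of $S$ has weight less than its rank in $M/F$. Hence $w$ is a stable weight on the loopless matroid $M/F$. Let $u_e\in\R^s$, for $e\in S$, be the vectors given by Lemma \ref{lem:balanced}.

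Since $F$ is a flat and $M$ is binary, the triangles of $M$ that meet $S$ are of two kinds. The \emph{inner} ones lie in $S$ and remain triangles in $M/F$. The \emph{outer} ones have the form $\{e,f,g\}$, where $g\in F$ and $e,f\in S$ are parallel in $M/F$.\newpar

\noindent\emph{Step 1: every outer triangle satisfies $w_g=w_e+w_f$.}
The path given by Lemma \ref{lem:standard} (ii), together with $e$ and $f$, is a circuit of $M$. Hence $w_e+w_f\leq w_g$. On the other hand, Lemma \ref{lem:standard} (i) and \eqref{eq:lossgeq} give
\[
1\leq\lambda_g=1+\sum_{\{e,f,g\}\text{ outer}}\frac{w_e+w_f-w_g}{2}\,.
\]
So every term of the last sum is zero.\newpar

\noindent\emph{Step 2: two distinct elements of $S$ are collinear in $M$ if and only if their vectors are not orthogonal.}
By \eqref{eq:lossgeq}, Step 1, and Lemmas \ref{lem:triangle} and \ref{lem:balanced},
\begin{align*}
s\leq\sum_{e\in S}w_e\lambda_e
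&=\sum_{e\in S}w_e^2+\sum_{T\text{ inner}}\Big(\frac{w(T)^2}{2}-\sum_{e\in T}w_e^2\Big)+\sum_{\{e,f,g\}\text{ outer}}2w_ew_f\\
&\leq\sum_{e,f\in S}w_ew_f\langle u_e,u_f\rangle^2=s.
\end{align*}
Thus equality holds throughout. Non-collinear pairs do not appear in the first line, so they are orthogonal. Pairs in inner triangles are not orthogonal, by Lemma \ref{lem:triangle}, and pairs in outer triangles are parallel. We also obtain $\lambda_e=1$ for all $e\in S$.\newpar

\noindent\emph{Step 3: the case $s=1$.}
Write $S=\{e_1,\dots,e_p\}$ and $b_i=w_{e_i}$, so that $\sum b_i=1$. If $p=1$, then $e_1$ is a coloop of weight $1$. This is the standard pair $K_2$.

Let $p\geq 2$. By Steps 1 and 2, for $i\neq j$ the vector $e_i+e_j$ is an element of $F$ of weight $b_i+b_j$. The elements $e_2,\dots,e_p$ represent distinct doubles of $M^{e_1}$. These are independent by Lemma \ref{lem:doubles}, so $S$ is independent. Therefore $K=\{e_i+e_j : i\neq j\}$ is a standard copy of $M(K_p)$. In particular, it is tight.

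By Lemma \ref{lem:standard} (iii), $K$ contains the core of a summand of $M|F$. By the same item applied to $K$ itself, it is equal to this core. Every automorphism of $M(K_p)$ comes from a permutation of the vertices, so we can label the core in such a way that $e_i+e_j$ is the edge $ij$. Since $e_1$ is not in the span of $F$, the matroid $M$ is obtained by adding one new vertex to this summand, with weights $b_i$. The result is again standard.\newpar

\noindent\emph{Step 4: the case $s\geq 2$.}
We claim that there are no outer triangles. Suppose that $\{e,f,e+f\}$ is one, so that $u_e=\pm u_f$. By Lemma \ref{lem:balanced} (iii), there is $h\in S$ such that $u_h$ is neither parallel nor orthogonal to $u_e$. By Step 2, $h+e$ and $h+f$ belong to $S$. The vector of $h+e$ is not orthogonal to $u_e=\pm u_f$, so $h+e+f\in E$ as well. Then $e,f,h$ span a copy of $F_7$, which proves the claim.

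We check that Lemma \ref{lem:clique} applies to $M|S$. The collinearity graph is connected, by Step 2 and Lemma \ref{lem:balanced} (iii). A vector orthogonal to two vectors of a triangle is orthogonal to the third, so no element is collinear with exactly one element of a triangle. An element collinear with all three would give a copy of $F_7$.

Thus $M|S=M(K_{q+1})$ for some $q\geq 2$. Let $d_i$ be the total weight of the edges at the vertex $i$. The equations $\lambda_{ij}=1$ read
\[
(q-1)\,w_{ij}=d_i+d_j-2.
\]
Adding them over all edges gives $w(S)=q$. Hence $\rk S=q=s$, and $M$ is the direct sum of $M|F$ and $M|S$. Set $a_i=(d_i-1)/(q-1)$. Then $w_{ij}=a_i+a_j$ and $\sum a_i=1$. Finally, stability applied to the edges that avoid $i$ gives $q-d_i<q-1$, so $a_i>0$. Therefore $M|S$ is standard.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equality}]
The listed components have total weight equal to their rank. Conversely, suppose that $w(E)=r$. By Theorem \ref{thm:main}, each component has weight at most its rank, so equality holds for each. Thus we can assume that $M$ is connected. If $w$ is admissible, we conclude by Proposition \ref{prop:extremal}.

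Otherwise, take $g$, $f$ and $w'$ as in Lemma \ref{lem:move}. Then $(M,w')$ is extremal, hence standard, and $w'_g=1$. A standard graph has an edge of weight $1$ only if $p=2$, and then this edge is the core. So $M$ is a union of $m\geq 1$ triangles through $g$, each of $w'$-weight $2$. If $m\geq 2$, then one of them avoids $f$ and has $w$-weight greater than $2$, which is impossible. Hence $M$ is a triangle of total weight $2$.
\end{proof}

\end{document}
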